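# A short proof of the restriction theorem for Nichols algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz and Lentner proved that passing from a finite-dimensional Nichols algebra to its coinvariants over a parabolic Nichols subalgebra restricts the root system. We give a short proof of the whole theorem, including its assertions on multiplicities and non-reduced roots. We compute one Hilbert series in two ways and compare the results ray by ray. The argument also identifies the new root modules, and it works over any field.

## 1. The theorem

### Setting

Let $H$ be a Hopf algebra with bijective antipode over a field $\Bbbk$. Let $\mathcal C$ be the category of finite-dimensional Yetter–Drinfeld modules over $H$, with braiding $c$. Let $M=\bigoplus_{i\in I}M_i$ be a finite sum of simple objects of $\mathcal C$ whose Nichols algebra $\mathcal B(M)$ is finite-dimensional.

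Write $\mathbb N=\{0,1,2,\dots\}$. The algebra $\mathcal B(M)$ is $\mathbb N^I$-graded, with $M_i$ in degree $\alpha_i$, the $i$-th standard basis vector. A nonzero integer vector is *primitive* if its coordinates have greatest common divisor $1$.

Apart from basic facts about Hopf algebras and Nichols algebras, we use one result: the theorem that attaches a root system to a Nichols algebra. Recall that the $i$-th *reflection* of the tuple $(M_j)_{j\in I}$ replaces $M_i$ by $M_i^*$, and every other $M_j$ by the last nonzero $(\operatorname{ad}M_i)^m(M_j)$. The reflections define the Weyl groupoid of $M$.

**Theorem A** ([AHS], [HS2]; see [HS4, §§14.4–14.5], or the summary in [An, §2.2]). *All iterated reflections of $M$ exist, and the Weyl groupoid has a finite root system $R=R_+\cup-R_+$ at $M$, with $R_+\subset\mathbb N^I$. For each $\beta\in R_+$ there is a simple subobject $M_\beta\subset\mathcal B(M)$ of degree $\beta$. It is isomorphic to an entry of an iterated reflection of $M$, and it generates a subalgebra isomorphic to $\mathcal B(M_\beta)$. Multiplication in a suitable order is an isomorphism*

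$$\bigotimes_{\beta\in R_+}\mathcal B(M_\beta)\cong\mathcal B(M)$$

*of $\mathbb N^I$-graded objects of $\mathcal C$.*

The theorem does not assume that $\mathcal C$ is semisimple. Roots are images of the $\alpha_i$ under elements of $\mathrm{GL}(\mathbb Z^I)$, so they are primitive.

Fix $J\subset I$. Put

$$\bar I=I\setminus J,\qquad M_J=\bigoplus_{j\in J}M_j,\qquad L=\mathcal B(M_J)\#H.$$

The Hopf algebra $L$ has bijective antipode. Let $\mathcal D$ be the category of finite-dimensional Yetter–Drinfeld modules over $L$, with braiding $\bar c$. Equivalently, $\mathcal D$ consists of the Yetter–Drinfeld modules over $\mathcal B(M_J)$ in $\mathcal C$. The forgetful functor $\mathcal D\to\mathcal C$ preserves tensor products, though in general not braidings.

The algebra of coinvariants

$$K=\mathcal B(M)^{\operatorname{co}\mathcal B(M_J)}$$

is known to be the Nichols algebra in $\mathcal D$ of the sum of the simple objects

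$$\bar M_i=\operatorname{ad}\mathcal B(M_J)(M_i),\qquad i\in\bar I.$$

We recall a proof in §2. So $K$ has its own positive roots $S_+\subset\mathbb N^{\bar I}$ and simple root modules $N_\gamma\in\mathcal D$, $\gamma\in S_+$, given by Theorem A over $L$. The problem is to determine them.

Let $\beta\mapsto\bar\beta$ be the map $\mathbb Z^I\to\mathbb Z^{\bar I}$ that deletes the coordinates in $J$. For primitive $\gamma\in\mathbb N^{\bar I}$ put

$$R_\gamma=\bigl\{\beta\in R_+ : \bar\beta\in\{\gamma,2\gamma,3\gamma,\dots\}\bigr\}.$$

The *reduced restricted positive roots* form the set

$$\bar R_+=\{\gamma\text{ primitive}: R_\gamma\neq\emptyset\}=\{\bar\beta/\gcd(\bar\beta):\beta\in R_+,\ \bar\beta\ne0\}.$$

The *restriction multiplicity* of $\gamma$ is the number of $\beta\in R_+$ with $\bar\beta=\gamma$.

Geometrically, $\bar\beta$ is the restriction of the linear form $\beta$ to $X=\bigcap_{j\in J}\alpha_j^\perp$. Hence the hyperplanes $\gamma^\perp$, $\gamma\in\bar R_+$, form the restriction $\mathcal A^X$ of the arrangement $\mathcal A=\{\beta^\perp:\beta\in R_+\}$.

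For $N\in\mathcal D$, let $[N,N]$ be the span of the braided commutators in $\mathcal B(N)$. This is the image of $\mu(1-\bar c)$ on $N\otimes N$, where $\mu$ is multiplication.

**Restriction Theorem.**

1. *$S_+=\bar R_+$. In particular, the arrangement of $K$ is $\mathcal A^X$.*

2. *As $\mathbb N^{\bar I}$-graded objects of $\mathcal D$,*
$$K\cong\bigotimes_{\gamma\in\bar R_+}\mathcal B(N_\gamma).$$
*Moreover $N_{\bar\alpha_i}=\bar M_i$ for $i\in\bar I$.*

3. *As $\mathbb N^{\bar I}$-graded objects of $\mathcal C$, with $\gamma\in\bar R_+$ and $\beta$ ranging over positive roots,*
$$K\cong\bigotimes_{\bar\beta\ne0}\mathcal B(M_\beta),\qquad \mathcal B(N_\gamma)\cong\bigotimes_{\beta\in R_\gamma}\mathcal B(M_\beta),\qquad N_\gamma\cong\bigoplus_{\bar\beta=\gamma}M_\beta.$$
*In particular, $N_\gamma$ is semisimple in $\mathcal C$, and its length is the restriction multiplicity of $\gamma$.*

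4. *If $\gamma\in\bar R_+$ and some root restricts to $m\gamma$ with $m\ge2$, then $[N_\gamma,N_\gamma]\ne0$.*

Throughout, $\mathcal B(N_\gamma)$ is formed in $\mathcal D$ and $\mathcal B(M_\beta)$ in $\mathcal C$.

### Previous work and what is new

This statement contains the main theorem of Cuntz and Lentner [CL, Theorem 4.14], which is stated over $\mathbb C$. Their part (d) is (1), and their part (c) follows from (2)–(4). Their parts (a) and (b) are the case $|I|=2$, $|J|=1$; see Remark 1 for the convention in (a). The coinvariant construction is also studied in [AA], [Le, §5.2] and [Li]. I know of no proof of the restriction theorem other than the original one.

That proof starts from Theorem A and the description of $K$ as a Nichols algebra, and has five further steps.

- It treats rank two, using root strings and the simplicity of all nonzero $(\operatorname{ad}M_i)^m(M_j)$.
- It reduces to $|J|=1$ by induction.
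- It uses reflections to move each group of roots into a rank two parabolic subsystem.
- It reorders the tensor factors and assembles them into Nichols algebras in $\mathcal D$.
- It applies the uniqueness theorem [HS1, Theorem 4.5(2)] to the resulting factorization.

Our proof has the same starting point and replaces these five steps by a comparison of coefficients in a polynomial identity. It treats all $J$ at once and uses no combinatorics of Weyl groupoids. In particular, it does not use the fact that restrictions of crystallographic arrangements are crystallographic.

The statement is also slightly stronger than that of [CL]. The field is arbitrary, and (4) allows every $m\geq2$. Part (3) determines the isomorphism type of $N_\gamma$ in $\mathcal C$, as anticipated by the heuristic discussion in [CL, §4.3].

## 2. The coinvariants form a Nichols algebra

This section is not new; see [HS3, Proposition 8.6] and [AHS, Proposition 3.5]. The result is quoted in [CL]. We include a proof so that Theorem A is our only substantial citation.

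Let $A=\mathcal B(M)\#H$, and let $\pi:A\to L$ be the projection that kills the $M_i$ with $i\in\bar I$. Then

$$K=\{x\in A:(\mathrm{id}\otimes\pi)\Delta_A(x)=x\otimes1\}\subset\mathcal B(M).$$

By Radford's theorem [Ra], $K$ is a Hopf algebra in $\mathcal D$, with the adjoint action and the coaction $\delta=(\pi\otimes\mathrm{id})\Delta_A$, and $A=K\#L$. In particular, multiplication is an isomorphism

$$K\otimes\mathcal B(M_J)\cong\mathcal B(M)\tag{2.1}$$

of $\mathbb N^I$-graded objects of $\mathcal C$. For the coarser $\mathbb N^{\bar I}$-grading we have $A_0=L$. So $K$ is an $\mathbb N^{\bar I}$-graded Hopf algebra in $\mathcal D$ with $K_0=\Bbbk$.

**Lemma 1.** *For $i\in\bar I$, the component $K_{\bar\alpha_i}$ equals $\bar M_i$ and is simple in $\mathcal D$. Moreover $K=\mathcal B\bigl(\bigoplus_{i\in\bar I}\bar M_i\bigr)$.*

*Proof.* The subalgebra $K'\subset K$ generated by the $\bar M_i$ is stable under $\operatorname{ad}L$. Hence $K'L$ is a subalgebra of $A$. It contains $M$ and $H$, so it equals $A=K\#L$. Thus $K'=K$ and $K_{\bar\alpha_i}=\bar M_i$.

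Let $Y\subset K$ be a nonzero $\mathcal D$-subobject consisting of primitive elements of $K$. We claim that $Y\cap M\neq0$. The coradical of $L$ lies in $H$, so some nonzero $y\in Y$ has $\delta(y)\in H\otimes Y$. Since $\Delta_A(y)=y\otimes1+\delta(y)$, the element $y$ is primitive in $\mathcal B(M)$. Hence $y\in M$.

The claim shows that $K$ has no nonzero primitive elements outside the degrees $\bar\alpha_i$. So $K$ is a Nichols algebra. It also shows that a nonzero subobject of $\bar M_i$ meets $M_i$. Such a subobject contains $M_i$, because $M_i$ is simple in $\mathcal C$, and therefore equals $\bar M_i$. ∎

## 3. Proof of the Restriction Theorem

### Factorization along rays is unique

**Lemma 2.** *Let $G$ be a commutative ring, and let $\gamma$ run over a finite set of primitive vectors in $\mathbb N^n$. Let $f_\gamma,g_\gamma\in G[t_1,\dots,t_n]$ be polynomials in the monomial $t^\gamma$ with constant term $1$. If $\prod_\gamma f_\gamma=\prod_\gamma g_\gamma$, then $f_\gamma=g_\gamma$ for all $\gamma$.*

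*Proof.* Otherwise choose a monomial $t^{m\gamma}$ of least total degree at which some $f_\gamma$ and $g_\gamma$ differ. The vector $m\gamma$ is a multiple of no other primitive vector in $\mathbb N^n$. So the coefficient of $t^{m\gamma}$ in either product is its coefficient in the factor indexed by $\gamma$, plus a sum of products of coefficients of smaller total degree. By minimality, these sums agree on the two sides. This is a contradiction. ∎

Such factorizations along rays are familiar, for example from wall-crossing formulas. Comparing tensor factorizations by Krull–Schmidt, as we do next, is also the idea behind the uniqueness theorem in [HS1, §4]. Lemma 2 has the advantage of applying to arbitrary factors, so we need not first make them Nichols algebras in a common category.

### Proof of (1)–(3)

Let $G$ be the split Grothendieck ring of $\mathcal C$. It is generated by the isomorphism classes $[Y]$, with

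$$[Y]+[Z]=[Y\oplus Z],\qquad [Y][Z]=[Y\otimes Z].$$

It is commutative because $\mathcal C$ is braided. By the Krull–Schmidt theorem, $[Y]=[Z]$ if and only if $Y\cong Z$. Thus the Hilbert series

$$\chi(Y)=\sum_\nu[Y_\nu]\,t^\nu$$

of a graded object is multiplicative and determines $Y$ up to graded isomorphism in $\mathcal C$. We apply $\chi$ to objects of $\mathcal D$ through the forgetful functor.

By (2.1) and Theorem A, in $G[t_i:i\in I]$ we have

$$\chi(K)\,\chi(\mathcal B(M_J))=\prod_{\beta\in R_+}\chi(\mathcal B(M_\beta)).$$

Setting $t_i=0$ for all $i\in\bar I$ gives $\chi(\mathcal B(M_J))=\prod_{\bar\beta=0}\chi(\mathcal B(M_\beta))$. This polynomial has constant term $1$, so it can be cancelled:

$$\chi(K)=\prod_{\bar\beta\neq0}\chi(\mathcal B(M_\beta)).\tag{3.1}$$

This gives the first isomorphism in (3).

Now set $t_j=1$ for all $j\in J$, that is, pass to the $\mathbb N^{\bar I}$-grading. Put $N_\gamma=0$ for primitive $\gamma\notin S_+$. Theorem A for $K$ and equation (3.1) give

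$$\prod_{\gamma}\chi(\mathcal B(N_\gamma))=\chi(K)=\prod_\gamma\ \prod_{\beta\in R_\gamma}\chi(\mathcal B(M_\beta)),$$

where $\gamma$ runs over $S_+\cup\bar R_+$. On each side, the factor indexed by $\gamma$ is a polynomial in $t^\gamma$ with constant term $1$. By Lemma 2 the factors agree. Hence

$$\mathcal B(N_\gamma)\cong\bigotimes_{\beta\in R_\gamma}\mathcal B(M_\beta)\tag{3.2}$$

as graded objects of $\mathcal C$.

The left side of (3.2) differs from $\Bbbk$ exactly when $\gamma\in S_+$. The right side differs from $\Bbbk$ exactly when $\gamma\in\bar R_+$. This proves (1).

The factorization of $K$ in Theorem A is therefore indexed by $\bar R_+$. Also $N_{\bar\alpha_i}=K_{\bar\alpha_i}=\bar M_i$. This proves (2).

Finally, the component of degree $\gamma$ in (3.2) is $N_\gamma\cong\bigoplus_{\bar\beta=\gamma}M_\beta$. This completes the proof of (3). ∎

### Proof of (4)

Let $N=N_\gamma$ and suppose that $[N,N]=0$. The kernel of $\mu$ on $N\otimes N$ is $\ker(1+\bar c)$. So $(1+\bar c)(1-\bar c)=0$, that is, $\bar c=\bar c^{-1}$ on $N\otimes N$. We first show that this forces $\bar c=c$ there.

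Grade $L=\bigoplus_kL^k$ with $L^0=H$ and $M_J\subset L^1$. Total degree in $\mathcal B(M)$ makes each $\bar M_i$ a $\mathbb Z$-graded Yetter–Drinfeld module over $L$. Duals and the objects $(\operatorname{ad}Y)^m(Z)$ inherit such gradings. Since $N$ is isomorphic to an entry of an iterated reflection, it too has such a grading $N=\bigoplus_pN^p$.

Let $\mathcal S$ be the antipode of $L$. For $x\in N^p$ and $y\in N^q$,

$$
\begin{aligned}
\bar c(x\otimes y)&=x_{(-1)}\cdot y\otimes x_{(0)}&&\in\ \bigoplus_{k\ge0}N^{q+k}\otimes N^{p-k},\\
\bar c^{-1}(x\otimes y)&=y_{(0)}\otimes\mathcal S^{-1}(y_{(-1)})\cdot x&&\in\ \bigoplus_{k\ge0}N^{q-k}\otimes N^{p+k}.
\end{aligned}\tag{3.3}
$$

These two elements are equal, so only the terms with $k=0$ survive. The term of $\bar c$ with $k=0$ is $c$. Hence $\bar c=c$ and $c^2=1$ on $N\otimes N$.

Thus $\mathcal B(N)$ is also the Nichols algebra in $\mathcal C$ of $N\cong\bigoplus_{\bar\beta=\gamma}M_\beta$. Since $c^2=1$, the summands satisfy $M_\beta M_{\beta'}=M_{\beta'}M_\beta$ in this algebra. It is therefore spanned by ordered products of its subalgebras $\mathcal B(M_\beta)$, and

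$$\dim\mathcal B(N)\le\prod_{\bar\beta=\gamma}\dim\mathcal B(M_\beta).\tag{3.4}$$

Every factor on the right of (3.2) has dimension at least $2$. Comparing (3.2) with (3.4), we see that every $\beta\in R_\gamma$ has $\bar\beta=\gamma$. This proves (4). ∎

## 4. Remarks on conventions

These remarks are not needed for the proof. They match our statement with the conventions of [CL].

**Remark 1 (part (a)).** Let $I=\{i,j\}$ and $J=\{i\}$. Part (3) gives

$$P:=\bigotimes_{\beta\neq\alpha_i}\mathcal B(M_\beta)\cong K=\mathcal B(\bar M_j).$$

As [CL] notes, the factors of $P$ are not objects of $\mathcal D$. The structure of $P$ as an object of $\mathcal D$ is transported from $K$.

The isomorphism can be taken to be multiplication followed by projection onto the coinvariants, as in [CL]. Indeed, the order in Theorem A comes from an arbitrary reduced expression of the longest element, so we may take $\mathcal B(M_i)$ as the last factor. Then

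$$P\otimes\mathcal B(M_i)\cong\mathcal B(M)\cong K\otimes\mathcal B(M_i)$$

as right $\mathcal B(M_i)$-modules. Now apply $-\otimes_{\mathcal B(M_i)}\Bbbk$.

**Remark 2 (the index set).** Since $N_\gamma\ne0$, part (3) shows that each $\gamma\in\bar R_+$ is itself the restriction of a root. So $\bar R_+$ is also the set of nonzero restricted positive roots that are not proper integer multiples of others. This is the description used in [CL, §4.3].

**Remark 3 (the commutator).** In characteristic zero, (4) also holds if the commutator is formed with $c$ in place of $\bar c$.

To see this, suppose that $\mu(1-c)=0$ on $N\otimes N$, and write $\bar c=c+T$. Then $(1+\bar c)(1-c)=0$, which reads $1-c^2=Tc-T$. On $N^p\otimes N^q$ with $p\le q$, the left side preserves the degree of the first factor, while the right side strictly raises it by (3.3). So $c^2=1$ on these components. Conjugating by $c$ gives $c^2=1$ on all of $N\otimes N$.

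In characteristic zero, the Nichols algebra of an involutive braiding $c$ is the quotient of the tensor algebra by the relations $\operatorname{im}(1-c)$. Hence $\mathcal B(N)$ is a quotient of the Nichols algebra of $N$ in $\mathcal C$. The bound (3.4) and the conclusion follow as before.
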